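\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\MM{\mathcal{M}}
\def\NN{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[A convex dendritic monotile]{A convex monotile that forces nonperiodicity through dendrites alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a parallelogram, decorated with a single tree, that is aperiodic under one rule: the trees in a tiling must form a connected set. No matching rule is imposed and no reflections are used. In every tiling the trees join up into one dendrite, and no tiling in the continuous hull has a nontrivial symmetry. This removes the edge rule from a theorem of Mampusti and Whittaker. More generally, one such parallelogram can simulate any prescribed set of Wang tiles, and deciding whether it tiles the plane is $\Sigma^1_1$-complete.
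\end{abstract}

\maketitle

\section{Introduction}

Aperiodic tiles entered mathematics through a decision problem. Berger \cite{Ber} showed that no algorithm decides whether a finite set of Wang tiles can tile the plane, and on the way he found a set that tiles only nonperiodically. Robinson \cite{Rob} and Penrose (see \cite{GS}) needed far fewer tiles, and Socolar and Taylor \cite{ST} needed only a decorated hexagon and its mirror image.

Mampusti and Whittaker \cite{MW} proposed a different mechanism. Their hexagon carries black curves and a red tree. The curves must continue across every edge (rule \textbf{R1}), and a tiling must grow along the trees (rule \textbf{R2}). They proved that direct isometries of this tile admit tilings satisfying both rules, and that all such tilings are nonperiodic. Rule \textbf{R1} is central to their argument, since it produces the nested triangles on which the proof rests. Ch\'eritat \cite{Che} has given another proof, again starting from \textbf{R1}.

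Much has happened since. Walton and Whittaker \cite{WW} found a hexagon with edge-to-edge rules that uses reflections, and Ch\'eritat and Schenker \cite{CS} found one with a vertex rule that does not. The hat and the Spectre of Smith, Myers, Kaplan and Goodman-Strauss \cite{Hat,Spectre} are aperiodic by shape alone. They are not convex, and Rao's classification \cite{Rao} shows that no convex tile can do the same. Each of these monotiles enforces one particular kind of hierarchical structure. Arbitrary computation has been obtained from one tile by leaving gaps \cite{One}, by imposing edge-to-edge matching rules (Stade \cite{Sta}), and by using a disconnected polyomino (Demaine and Langerman \cite{DL}).

In this paper we show that \textbf{R1} can be discarded. The dendrite rule alone, applied to a convex quadrilateral, forces nonperiodicity, and it can force the behaviour of any set of Wang tiles.

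We first fix terminology. A \emph{dendritic monotile} is a convex polygon with a finite tree drawn on it. The tree meets the boundary in finitely many \emph{contact points}, none of which is a vertex of the polygon. A \emph{tiling} is a covering of the plane by direct isometries of the monotile with disjoint interiors. Tiles need not meet edge-to-edge. Two tiles are \emph{bonded} if their trees meet, and the bonded pairs are the edges of the \emph{bond graph}. Our only rule is the dendrite rule of \cite{MW}, and we keep its name.
\begin{itemize}
\item[\textbf{R2}:] the union of the trees is connected.
\end{itemize}
Equivalently, the bond graph is connected, so that the tiling can be grown from a seed by attaching each new tree to an earlier one. A contact point is not required to meet anything. The \emph{continuous hull} is the closure of the set of tilings satisfying \textbf{R2}, where two tilings are close if they agree on a large ball after a small direct isometry.

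\begin{Thm}\label{main}
There is a dendritic parallelogram that admits tilings satisfying \textbf{R2}. In every such tiling the union of the trees is itself a tree. No such tiling, and no tiling in the continuous hull, is preserved by a nontrivial isometry of the plane.
\end{Thm}

Theorem \ref{main} comes from a simulation theorem. A \emph{wired Wang set} is a nonempty finite set $W$ of unit squares with coloured sides, in which some of the colours are declared \emph{live}. A \emph{$W$-tiling} is a map $\omega\colon\Z^2\to W$ such that adjacent squares have the same colour on their common side. Its \emph{wire graph} has vertex set $\Z^2$, and joins adjacent squares when that colour is live. We call $\omega$ \emph{connected} if its wire graph is. Ordinary Wang tiles are the case where all colours are live.

\begin{Thm}\label{simulation}
From a wired Wang set $W$ one can compute a dendritic parallelogram $P$, and a tiling $\MM$ by undecorated copies of $P$ whose symmetry group is a lattice $\Lambda\cong\Z^2$, with the following properties.
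\begin{enumerate}[(i)]
\item Up to direct isometry, every tiling by $P$ satisfying \textbf{R2} is a decoration of $\MM$.
\item There is a rule that reads a tile of $W$ from the decorations in each translate of a fundamental domain of $\Lambda$. It maps the decorations of $\MM$ satisfying \textbf{R2} onto the set of connected $W$-tilings.
\item If the wire graph of the resulting $W$-tiling is a tree, then so is the union of the trees.
\end{enumerate}
\end{Thm}

The tiling problems for Wang tiles and for the polyominoes of \cite{DL} are $\Pi^0_1$-complete. The dendrite rule is harder, and we determine exactly how hard.

\begin{Thm}\label{complexity}
Deciding whether a dendritic monotile with rational vertices and contact points admits a tiling satisfying \textbf{R2} is $\Sigma^1_1$-complete, even for parallelograms. Some dendritic parallelogram admits such tilings, but none that is computable, or even hyperarithmetical.
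\end{Thm}

Here is a sketch of the proof. A parallelogram forms two kinds of rows, with different periods. When the two kinds alternate, their vertices drift past each other as on a vernier scale, so the offset between two tiles tells them where they are within a long period. We can therefore prescribe a large periodic pattern of bonds by placing contact points on a single tile. In Section \ref{networks} we turn a wired Wang set into a periodic network of switches, and in Section \ref{monotile} we write this network into the tile. The rows could still slide, repeat or turn over, and in Section \ref{tilings} we show that each of these faults disconnects the trees. Section \ref{proofs} proves Theorems \ref{simulation} and \ref{complexity}, and Section \ref{hull} treats the hull and proves Theorem \ref{main}.

The networks use standard ideas on planar formulae and crossovers, due to Lichtenstein \cite{Lic} and McColl \cite{McC}; periodic planar problems are used for tiling undecidability in \cite{MIT}. A random choice is also used to force alignment in \cite{DL}.

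\section{Networks arising from Wang tiles}\label{networks}

In this section we express the matching of colours as a connectivity condition.

\begin{definition}
A \emph{network} is a locally finite plane graph $\NN$ whose vertices are \emph{nodes} and \emph{switches}, with no two switches adjacent. Each edge at a switch has a label $\{0\}$, $\{1\}$ or $\{0,1\}$. Edges labelled $\{0,1\}$ and edges between nodes are \emph{plain}. A \emph{setting} $\sigma$ assigns $0$ or $1$ to each switch. The graph $\NN(\sigma)$ is obtained by deleting, at each switch $s$, the edges whose label does not contain $\sigma(s)$.
\end{definition}

\begin{prop}\label{network}
From a wired Wang set $W$ one can compute a $\Z^2$-periodic network $\NN$, and a setting $\sigma_\omega$ for each $W$-tiling $\omega$, such that:
\begin{enumerate}[(a)]
\item nodes have degree at most $3$, and each switch has four edges, of which the first three in anticlockwise order are labelled $\{1\}$, $\{0,1\}$, $\{0\}$;
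\item the values of $\sigma_\omega$ in the square $z+[0,1]^2$ determine, and are determined by, $\omega(z)$, in a way that does not depend on $z$;
\item $\NN(\sigma)$ is connected if and only if $\sigma=\sigma_\omega$ for a connected $W$-tiling $\omega$;
\item $\NN(\sigma_\omega)$ is a tree if the wire graph of $\omega$ is.
\end{enumerate}
\end{prop}

\begin{proof}
We ignore (a) at first, and call the switches \emph{variables}. Encode the colours by binary words of equal length whose first bit is $1$ exactly for the live colours. Put input variables for the four colours just inside the sides of the unit square, so that corresponding bits face each other across each side.

Take a circuit of NAND gates that outputs $1$ exactly on the tiles of $W$, and in which every input and gate leads to the output. Draw it in the square, and replace each crossing by a planar crossover made of NAND gates \cite{McC}. (A crossover can be made from three XOR gates, and an XOR gate from four NAND gates.) Contract each wire, with its branches, to a variable. A gate $z=\neg(x\wedge y)$ is equivalent to the clauses
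\[
x\vee z,\qquad y\vee z,\qquad \neg x\vee\neg y\vee\neg z.
\]
We draw the long clause in place of the gate and the two short clauses on either side of it. This gives a plane formula whose solutions with output $1$ correspond bijectively to $W$.

We use three connectors between variables $x$ and $y$.
\begin{itemize}
\item A \emph{tie} is a node joined to both by plain edges.
\item A \emph{$c$-tie from $x$ to $y$} is a tie whose edge at $x$ has been relabelled $\{c\}$.
\item A \emph{copy} consists of two nodes, each joined to both variables, with labels $(\{0\},\{1\})$ and $(\{1\},\{0\})$. If $x\neq y$ then one of the nodes is isolated, and if $x=y$ then both are leaves. Exchanging the labels at $x$ gives a \emph{negated copy}, which enforces $x\neq y$ in the same way.
\end{itemize}

The short clauses link all the variables of the formula together, so we can draw ties beside some of them to form a spanning tree on these variables. Now replace each clause, on variables $x_1,\dots,x_k$ in cyclic order, by a small ring of new variables $y_1,\dots,y_k$. Join $y_i$ to $x_i$ by a copy or a negated copy, so that $y_i$ must equal the $i$th literal. Add a $1$-tie from $y_i$ to $x_i$ and a $0$-tie from $y_i$ to $y_{i+1}$, with indices modulo $k$. Suppose that the copies are respected. If the clause is false, the ring is cut off from the rest of the network. If it is true, the ring falls into trees, each attached to just one $x_i$.

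Attach a further node to the output variable by an edge labelled $\{1\}$, and repeat everything in each square. Across each side, join corresponding bits by a copy, and add a $1$-tie from one of the two first bits to the other.

If $\NN(\sigma)$ is connected, then all copies and clauses are respected and every output is $1$. So $\sigma$ is the setting $\sigma_\omega$ determined by a $W$-tiling $\omega$. For any $W$-tiling $\omega$, the part of $\NN(\sigma_\omega)$ in each square is a tree. Two adjacent trees are joined by one path if their common colour is live, and are not joined directly otherwise. This gives (b), (c) and (d).

To obtain (a), replace each variable of degree $m$ by a wheel. It has switches $s_1,\dots,s_m$ on its rim, each inheriting one of the old edges and joined to a central node by a plain edge. Between $s_i$ and $s_{i+1}$ put a node, with an edge labelled $\{0\}$ to $s_i$ and an edge labelled $\{1\}$ to $s_{i+1}$. None of these nodes is isolated exactly when $s_1\le s_2\le\dots\le s_m\le s_1$. In that case the wheel becomes a tree and behaves as the original variable. One of the two directions of numbering gives the cyclic order in (a). Finally, replace nodes of large degree by trees of nodes.
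\end{proof}

\section{The monotile and its model tiling}\label{monotile}

Fix $W$, and the network $\NN$ of Proposition \ref{network}. For a large integer $d$, to be chosen below, put
\[
D=100d,\qquad a=100d^2,\qquad b=2a+1.
\]
Let $P$ be a parallelogram with sides $a$ and $b$ and angle $\theta=\arccos(5/13)$, so that $\pi/3<\theta<\pi/2$. We \emph{mark} one long side, and the short side that follows it anticlockwise. All contact points will lie on these two sides.

A tile is \emph{wide} if its long sides are horizontal, and \emph{narrow} if its short sides are. It faces \emph{up} or \emph{down} according to the position of its horizontal marked side. A \emph{row} is a horizontal strip of tiles of one kind, and a \emph{seam} is the line between two consecutive rows. The midpoints of the marked sides will be contact points. We shall see that two neighbours in a row are then bonded exactly when, read from left to right, they face
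\begin{equation}\label{inrow}
\text{(down, up) in a wide row},\qquad \text{(up, down) in a narrow row}.
\end{equation}
These are the cases in which their common side is marked in both tiles.

Suppose that two tiles share a boundary segment, and rotate so that it is horizontal. Their \emph{offset} is the distance from the left end of the upper tile's bottom side to the right end of the lower tile's top side. It is unchanged by a half-turn, and all offsets across a seam are congruent modulo $1$.

\subsection*{The model tiling}
In $\MM$, wide and narrow rows alternate. Wide row $j$ consists of tiles $H(i,j)$, $i\in\Z$. Above it come a seam $A_j$, narrow row $j$, and a seam $B_j$. Choose a coordinate on $A_j$ in which the top of $H(i,j)$ is $[bi,b(i+1)]$, and put the vertices of the narrow row at $a\Z+\frac14-bDj$. Carry this coordinate to $B_j$ along the sides of the narrow tiles, and there let the bottom of $H(i,j+1)$ be $[bi-a,b(i+1)-a]$.

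In narrow row $j$, let $I(i,j)$ be the tile containing the coordinate $b(i+1)-a$, and $S(i,j)$ the tile containing $b(i+1)$. Then, as in Figure \ref{contacts},
\begin{align*}
I(i,j)&\ \text{ touches }\ H(i,j),\ H(i,j+1),\ H(i+1,j+1),\\
S(i,j)&\ \text{ touches }\ H(i,j),\ H(i+1,j),\ H(i+1,j+1).
\end{align*}
These tiles alternate along the row, except that an \emph{extra} tile lies between $S(i-1,j)$ and $I(i,j)$ when $i+Dj\equiv0\pmod a$. Of the tiles below it, the extra tile touches only $H(i,j)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2cm,y=0.85cm,every node/.style={font=\scriptsize}]
\foreach \y in {0,1,3,4} \draw (-1.2,\y)--(5.2,\y);
\foreach \x in {0,2,4} \draw (\x,0)--(\x,1);
\foreach \x in {-0.5,0.5,1.5,2.5,3.5,4.5} \draw (\x,1)--(\x,3);
\foreach \x in {-1,1,3,5} \draw (\x,3)--(\x,4);
\node at (1,0.5) {$H(i,j)$}; \node at (3,0.5) {$H(i+1,j)$};
\node at (0,2) {$S(i-1,j)$}; \node at (1,2) {$I(i,j)$};
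\node at (2,2) {$S(i,j)$}; \node at (3,2) {$I(i+1,j)$};
\node at (4,2) {$S(i+1,j)$};
\node at (0,3.5) {$H(i,j+1)$}; \node at (2,3.5) {$H(i+1,j+1)$};
\node at (4,3.5) {$H(i+2,j+1)$};
\node at (5.4,1) {$A_j$}; \node at (5.4,3) {$B_j$};
\end{tikzpicture}
\caption{The contacts in $\MM$, drawn schematically without the slant.}
\label{contacts}
\end{figure}

The \emph{residue} of $H(i,j)$ is $i+Dj$ modulo $a$. Narrow tiles have residues modulo $b$. If $H(i,j)$ has residue $x$ with $0\le x<a$, then $I(i,j)$ and $S(i,j)$ have residues $2x$ and $2x+1$, and extra tiles have residue $2a$. The translations preserving residues form a lattice $\Lambda$. It acts on the indices $(i,j)$ with basis $(D,-1)$, $(0,d)$, and we use this basis to identify it with $\Z^2$.

Offsets are congruent to $\frac34$ modulo $1$ on the seams $A_j$, and to $\frac14$ on the seams $B_j$. Since $\gcd(a,b)=1$, each number in $(0,a+b)$ congruent to $\pm\frac14$ is the offset of exactly one $\Lambda$-orbit of touching pairs.

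The lattice $\Lambda$ is the whole symmetry group of $\MM$. Indeed, a symmetry is direct because the shape $P$ is chiral. It preserves the seams, which are the only lines made of sides of tiles. A half-turn would carry $A_j$ to a seam with offsets $\frac34$ modulo $1$ and its wide row above, and there is no such seam. Finally, a translational symmetry preserves offsets and hence residues.

\subsection*{The design}
We now choose, $\Lambda$-periodically, a wide \emph{switch tile} for each switch of $\NN$, a direction for every other tile to face, and a set of \emph{enabled} pairs of tiles touching across seams. Given a setting $\sigma$, let the switch tiles face up for the value $0$ and down for the value $1$. Let $G(\sigma)$ be the graph on the tiles whose edges are the pairs in \eqref{inrow}, together with the enabled pairs whose two members face their common seam.

Unless we say otherwise, wide tiles face up and narrow tiles face down. A \emph{bubble at $(i,j)$} means that $H(i,j)$ faces down and $I(i,j)$ faces up. Across $A_j$ we enable, apart from stated exceptions, the touching pairs in which the narrow tile faces down and the wide tile faces up or is a switch tile. Across $B_j$ we enable only the pairs that we name. A tile other than a switch tile will have enabled pairs only on the side that it faces.

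For all $j$ and all $i\equiv50\pmod{100}$, put a bubble at $(i,j)$, called a \emph{post}, and let $I(i-1,j)$ face up. The \emph{run} $(k,j)$ consists of the tiles $H(i,j)$, $I(i,j)$, $S(i,j)$ with $50+100k\le i<150+100k$, and any extra tile among them. So far each run is a tree and is a component of $G(\sigma)$. With $i=50+100k$, the run has
\begin{align*}
\text{a \emph{north pair} }&\{I(i,j),\,H(i,j+1)\},\\
\text{an \emph{east pair} }&\{I(i+99,j),\,H(i+100,j+1)\}.
\end{align*}
Enabling these would join it to the runs $(k,j+1)$ and $(k+1,j+1)$, respectively. We identify the run $(k,j)$ with the vertex $(k,j-k)$ of the square grid, so that north and east pairs become vertical and horizontal edges. On this grid $\Lambda$ is the lattice spanned by $(d,-1)$ and $(0,d)$.

We need three gadgets. Each \emph{breaks} certain runs into a left part, which contains the post, and a right part. We always enable the east pair of a broken run, so that its right part hangs from the next run to the east. The effect of each gadget can be read off from \eqref{inrow} and Figure \ref{contacts}.

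\smallskip
\noindent\emph{A cut at $(z,j)$.} Let $I(z,j)$ and $S(z+1,j)$ face up. Each is attached to its right-hand neighbour, and the run is broken between $H(z+1,j)$ and $H(z+2,j)$.

\smallskip
\noindent\emph{A marker at $(x,j)$.} Put bubbles at $(x,j)$, $(x+2,j)$ and $(x+1,j+1)$, and let $I(x+1,j)$ and $I(x,j-1)$ face up. Disable the pairs of $H(x+1,j)$ with $S(x,j)$ and $S(x+1,j)$. Enable
\begin{gather*}
\{I(x,j-1),H(x,j)\},\\
\{I(x,j),H(x+1,j+1)\},\qquad\{I(x+1,j),H(x+1,j+1)\}.
\end{gather*}
The runs in rows $j$ and $j+1$ are broken. The tiles $H(x,j)$ and $H(x+1,j)$ hang from the run in row $j-1$. The tiles $I(x,j)$, $S(x,j)$, $I(x+1,j)$ and $S(x+1,j)$ hang from the right part of the run in row $j+1$.

\smallskip
\noindent\emph{A switch gadget at $(x,j)$ with label $L$.} Make $H(x,j)$ a switch tile. Put a bubble at $(x-1,j+1)$, and let $I(x-1,j)$, $I(x,j)$, $I(x-1,j-1)$ and $I(x,j-1)$ face up. Disable $\{H(x-1,j),S(x-1,j)\}$ and $\{H(x,j-1),S(x-1,j-1)\}$. Enable
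\[
\{I(x-1,j),H(x-1,j+1)\},\qquad\{I(x,j-1),H(x,j)\}.
\]
If $0\in L$, let $H(x-1,j)$ face down and enable its pair with $I(x-1,j-1)$. If $1\in L$, enable the pair of $H(x,j)$ with $I(x-1,j-1)$. The runs in rows $j-1$, $j$ and $j+1$ are broken. The tiles $I(x-1,j)$ and $S(x-1,j)$ now belong to the right part in row $j+1$. If $0\in L$, then $H(x-1,j)$ belongs to the left part in row $j-1$. The switch tile has the following neighbours in $G(\sigma)$.
\begin{center}\small
\begin{tabular}{l|l|l}
neighbour lies in & value $0$ (up) & value $1$ (down)\\ \hline
right part, row $j-1$ & none & $I(x,j-1)$\\
right part, row $j$ & $S(x,j)$ & $H(x+1,j)$\\
right part, row $j+1$ & $S(x-1,j)$ & none\\
left part, row $j-1$ & $H(x-1,j)$ if $0\in L$ & $I(x-1,j-1)$ if $1\in L$
\end{tabular}
\end{center}

\smallskip
We next lay out $\NN$. By Proposition \ref{network}(a), it can be drawn periodically with axis-parallel polygonal edges and rational corners, so that the four edges at each switch leave to the south, east, north and west, in that order. We may assume that no vertex or corner has an integer first coordinate. Scale by a large multiple $d$ of the common denominator. Then lower the $n$th vertical strip of width $d$ by $n$ units, and repair the severed edges with vertical unit steps. We obtain a $\Lambda$-periodic drawing in the grid that uses $O(d)$ orbits of edges.

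Suppose that a switch is drawn at $v$, and put $g=v-(1,0)$. Delete the three unit edges leaving $v$ to the south, north and west, and add the edge from $g$ to $g-(0,1)$. In the run $g$, install a switch gadget at $x\equiv75\pmod{100}$, with the label of the west edge. By the table, it makes exactly the connections of the switch.

Enable the north and east pairs corresponding to the remaining edges of the drawing. Every column of the grid meets the drawing, and we also join each unused vertex to the vertex below it. This adds only finite pendant paths. Finally, choose one orbit of unbroken runs with no extra tile and with east pair not enabled, and install a cut there at $z\equiv75\pmod{100}$.

It remains to place the markers. Call a run \emph{idle} if, at this stage, it has no extra tile and its east pair is not enabled. The \emph{neighbourhood} of a wide tile consists of the $500$ wide tiles in its own run $(k,j)$ and the runs $(k,j\pm1)$, $(k,j\pm2)$. The tile $H(i,j)$ is \emph{admissible} if these five runs are idle and $i$ is at distance at least $10$ from $50+100\Z$. These notions pass to residues. Only $O(d)$ of the $d^2$ orbits of runs are not idle, so at least three quarters of the residues are admissible when $d$ is large.

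\begin{lemma}\label{random}
For large $d$ there is a set $K$ of admissible residues, none in the neighbourhood of another, such that for every $s\in\Z/a\Z$:
\begin{enumerate}[(K1)]
\item $s=x+x'$ for some $x,x'\in K$;
\item for some $x\in K$, the residue $x+s$ is admissible and its neighbourhood contains no element of $K\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select the admissible residues independently with probability $\frac12$. Let $K$ consist of the selected residues with no other selected residue in their neighbourhood. Fix $s$.

There are at least $a/2$ residues $x$ for which $x$ and $s-x$ are both admissible. Discard those for which $s-x$ is in the neighbourhood of $x$. There are at most $2000$ of these, since $2x-s$ then has one of fewer than $1000$ values. For each remaining $x$, consider the event that the selected residues in the two neighbourhoods are exactly $x$ and $s-x$. It implies (K1). Similarly, at least $a/2$ residues $x$ have $x$ and $x+s$ admissible, and (K2) follows from the event that $x$ is the one selected residue in their two neighbourhoods.

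Each event has probability at least $2^{-1000}$, and shares residues with at most $10^6$ events of its kind. For large $a$ we can thus find $a/10^7$ independent events of each kind. The probability that (K1) or (K2) fails for some $s$ is at most $2a(1-2^{-1000})^{a/10^7}$, which tends to $0$.
\end{proof}

Fix such $d$ and $K$, which can be found by exhaustive search, and install a marker at every wide tile with residue in $K$. Distinct markers involve distinct runs. A cut or a marker only moves pendant trees from one place to another. We have therefore arranged the following.

\begin{lemma}\label{design}
The tiles other than switch tiles can be partitioned into finite sets, one for each node of $\NN$, with the following properties. For every $\sigma$, each set spans a tree in $G(\sigma)$, and contracting these trees gives $\NN(\sigma)$. Each set contains a post together with the next two wide tiles to its right.
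\end{lemma}

Call a residue \emph{$A$-active} or \emph{$B$-active} if its tiles belong to an enabled pair across a seam $A_j$ or $B_j$, respectively. From now on we also write $x$ and $z$ for the residues at which a marker and the cut are placed. We record three features of the design.
\begin{enumerate}[(D1)]
\item Each run contains at most four $B$-active tiles of each kind. Apart from those in gadgets, they lie in north and east pairs.
\item For $x\in K$, the wide residues $x,x+1,x+2$ and the narrow residues $2x,\dots,2x+4$ are not $A$-active. The $B$-active residues of this marker are the wide residues $x$ and $x+1+D$, the narrow residues $2x$ and $2x+2$, and the narrow residue of $I(x,j-1)$, which is at distance at least $2D$ from $2x$.
\item The narrow residues $2z$ and $2z+3$ are not $A$-active. No wide residue within $10$ of $z$, and no narrow residue within $10$ of $2z$, is $B$-active.
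\end{enumerate}

\subsection*{The contact points}
For a point $p$ on a side of $P$, let $\lambda(p)$ be its distance from the vertex at which that side begins, going anticlockwise. Points $p$ and $q$ on facing sides of two tiles coincide exactly when the offset is $\lambda(p)+\lambda(q)$.

Let $p_0$ and $q_0$ be the midpoints of the marked long and short sides. Number the orbits of enabled pairs $e=1,\dots,r$, with offsets $\ell_e$. Put $\varepsilon_0=0$, and $\varepsilon_e=10^{-e}$ for $e\ge1$. The segment common to an enabled pair has distinct endpoints in $\frac14\Z$. So we can choose interior points $p_e$ and $q_e$ of the marked long and short sides with
\[
\lambda(p_e)+\lambda(q_e)=\ell_e,\qquad \lambda(p_e)\equiv\varepsilon_e,\quad \lambda(q_e)\equiv-\varepsilon_e\pmod{\tfrac14}.
\]
The last two congruences also hold for $e=0$. The tree on $P$ is the star joining its centre to all the points $p_e$ and $q_e$. This completes the monotile, and its vertices and contact points can be taken to be rational.

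\begin{lemma}\label{bonds}
\begin{enumerate}[(a)]
\item Two tiles are bonded with integer offset if and only if they are exchanged by the half-turn about the midpoint of a marked side. In particular, \eqref{inrow} describes the bonds within a row.
\item Across a seam between a wide and a narrow row with offsets $\pm\frac14$ modulo $1$, two tiles are bonded if and only if both face the seam and their offset is some $\ell_e$. They are then bonded at a single point.
\item Across any other seam, all bonded pairs have the same offset.
\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo $\frac14$. The sums $\lambda(p_e)+\lambda(p_f)$ and $\lambda(q_e)+\lambda(q_f)$ are $\pm(\varepsilon_e+\varepsilon_f)$. Each determines the unordered pair $\{e,f\}$, and vanishes only if $e=f=0$. The sum $\lambda(p_e)+\lambda(q_f)$ is $\varepsilon_e-\varepsilon_f$. It vanishes if $e=f$, and otherwise it is nonzero and determines $(e,f)$.

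Now work modulo $1$. For $e\geq1$ we have $\ell_e\equiv\pm\frac14$, while $\lambda(p_0)+\lambda(q_0)=(3a+1)/2\equiv\frac12$. The only integer sums are therefore $2\lambda(p_0)=b$ and $2\lambda(q_0)=a$. All three statements follow, since the offsets across a seam are congruent modulo $1$ and the $\ell_e$ are distinct.
\end{proof}

In particular, if $\MM$ is decorated according to the design and a setting $\sigma$, then its bond graph is $G(\sigma)$.

\section{Tilings arising from the monotile}\label{tilings}

Throughout this section, $T$ is a tiling by $P$ that satisfies \textbf{R2}. We will show that its underlying tiling is congruent to $\MM$.

\begin{lemma}\label{rows}
After a rotation, $T$ is a union of rows.
\end{lemma}

\begin{proof}
Suppose that every bond has integer offset. By Lemma \ref{bonds}(a) and \textbf{R2}, all tiles lie in one orbit of a group generated by two half-turns. Such an orbit stays within bounded distance of a line, which is impossible. So some bond has a non-integer offset, and we rotate the line through the two bonded sides to be horizontal.

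Since $\pi/3<\theta<\pi/2$, the only way to fill a straight angle with corners of tiles is $\theta+(\pi-\theta)$. The vertices of the two bonded tiles on our line lie in different cosets of $\Z$. Follow the line in either direction. The first of these vertices that we meet is interior to a side of the opposite tile, so exactly one further tile has a corner there. That tile has a side on the line, of integer length. The vertices above and below therefore stay in their different cosets, and the argument repeats. Thus the whole line is covered by sides of tiles, from above and from below.

Consecutive tiles above the line have supplementary angles where they meet, so they have the same lower left angle. For direct copies of $P$, this angle is $\theta$ for one kind of tile and $\pi-\theta$ for the other. Hence these tiles form a row. Its top is again a line, so we can continue upwards, and likewise downwards.
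\end{proof}

Consider a seam between a wide and a narrow row. It has \emph{type $A$} if its offsets are $\frac34$ modulo $1$, it has \emph{type $B$} if they are $\frac14$, and otherwise it is \emph{stray}. If it has type $A$ or $B$, then a direct isometry carries its two rows onto the rows along $A_0$ or $B_0$. We call the seam \emph{upright} if this isometry is a translation, and \emph{inverted} if it is a half-turn. The isometry is unique up to a horizontal translation in $\Lambda$, so it gives residues to the tiles of both rows. Residues increase from left to right along an upright seam, and decrease along an inverted one. A row may receive unrelated residues from its two seams.

A tile is \emph{active} at a seam of type $A$ or $B$ if its residue is $A$-active or $B$-active, respectively. At a stray seam, a narrow tile is \emph{active} if it has a bond across that seam. By Lemma \ref{bonds}, only active tiles have bonds across these seams. At a stray seam the active narrow tiles are spaced by multiples of $b$ tiles.

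A \emph{slab} is a maximal set of consecutive rows of the same kind, possibly infinite. Put $\eta=1$ for a wide slab and $\eta=-1$ for a narrow one. By Lemma \ref{bonds}(c), we can number the positions in each row of a slab consecutively from left to right, so that position $y+\eta$ can be bonded, in the row above, only to position $y$. Define \emph{lane $y$} to consist of the tiles of the slab that face down in position $y$ or face up in position $y+\eta$.

By \eqref{inrow}, all bonds within the slab stay in a lane. More precisely, they are edges of the path that visits positions $y$ and $y+\eta$ of each row in turn, moving upwards. A lane can be bonded to the outside only at its \emph{bottom end}, which is position $y$ of the bottom row, or at its \emph{top end}, which is position $y+\eta$ of the top row. We call an end \emph{open} if it exists and the tile there is active at the bounding seam, and \emph{closed} otherwise.

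\begin{lemma}\label{lanes}
Every tile is joined within its lane to an open end. Of any two consecutive lanes, at least one has an open end.
\end{lemma}

\begin{proof}
The first statement follows from \textbf{R2}, since no lane is the whole tiling. For the second, a tile in position $y$ lies in lane $y$ or in lane $y-\eta$.
\end{proof}

We say that a slab is \emph{correct} if it is a single row, bounded by one seam of type $A$ and one of type $B$, and the two seams give its tiles the same residues. In particular, these seams are both upright or both inverted.

\begin{lemma}\label{narrow}
Every narrow slab is correct.
\end{lemma}

\begin{proof}
By Lemma \ref{lanes}, at least half of the lanes, in density, have an open end. By (D1), a seam of type $B$ opens at most $4$ per cent of the lanes, and a stray seam opens fewer still. So the slab has a bounding seam of type $A$. After a half-turn, we may assume that it is at the bottom, and hence upright. Number the lanes by their bottom residues. By (D2), each $x\in K$ gives five consecutive lanes $2x,\dots,2x+4$ that are closed at the bottom. At least two of them are open at the top, so the slab has a top seam and this seam is not stray.

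Represent wide residues by integers in $[0,a)$. Since $2a\equiv-1\pmod b$, doubling turns addition modulo $a$ into addition modulo $b$ with an error of at most $1$. Also, every residue modulo $b$ is within $1$ of a double.

Suppose that the top seam has type $A$. It is then inverted, so lane $y$ has top residue $s-y$ for some fixed $s$. By (K1), there are $x,x'\in K$ with $2x+2x'$ within $2$ of $s-4$. The lanes $2x,\dots,2x+4$ are closed at the bottom, and the lanes $s-2x'-4,\dots,s-2x'$ are closed at the top. These blocks have at least three consecutive lanes in common, contrary to Lemma \ref{lanes}.

So the top seam has type $B$ and is upright. Lane $y$ has top residue $y-1+s$ for some fixed $s$, and we claim that $s=0$. Choose $s'$ with $2s'$ within $1$ of $s$, and apply (K2) to $s'$ to obtain $x\in K$. The five lanes $2x,\dots,2x+4$ have top residues
\[
2x+s-1,\ \dots,\ 2x+s+3.
\]
These lie within $5$ of the double of the admissible residue $x+s'$. By (D1) and (K2), any of them that is $B$-active belongs to the marker $x$. At least two of the five are active, so by (D2) exactly two are, namely $2x$ and $2x+2$. If only two of five consecutive lanes are open, Lemma \ref{lanes} forces them to be the second and fourth. Hence $2x+s=2x$, as claimed.

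Finally, suppose that the slab has at least two rows. By (D3), the lanes $2z,\dots,2z+3$ are closed at the top, and the lanes $2z$ and $2z+3$ are also closed at the bottom. The tile of the top row in position $2z$ must therefore lie in lane $2z+1$. Its path to the bottom end passes through both positions of that lane in the bottom row, so the tile of the bottom row in position $2z+1$ faces down. In the same way, the tile of the top row in position $2z+2$ lies in lane $2z+2$, which forces that same tile of the bottom row to face up. This is a contradiction.
\end{proof}

\begin{lemma}\label{wide}
Every wide slab is correct.
\end{lemma}

\begin{proof}
By Lemma \ref{narrow} there are no stray seams. As before, (D1) shows that the slab has a bounding seam of type $A$. We may assume that it is at the top, and hence upright, and we number the lanes so that lane $y$ has top residue $y+1$. For $x\in K$, the lanes $x-1,x,x+1$ are closed at the top by (D2). So there is a bottom seam. If it had type $A$, it would be inverted, and (K1) would align three lanes closed at the top with three lanes closed at the bottom. Hence it has type $B$ and is upright, and lane $y$ has bottom residue $y+s$ for some fixed $s$.

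Apply (K2) to $s$ to obtain $x\in K$. By (D1) and (D2), at most one of the residues $x+s-1$, $x+s$, $x+s+1$ is $B$-active, and it must be $x$ or $x+1+D$. By Lemma \ref{lanes} the middle one is active, and the other two are not. Thus $s=0$ or $s=1+D$.

Suppose that $s=1+D$. Then lane $x-1$ is closed at both ends, and lane $x$ is closed at the top. At the bottom, lane $x$ can be bonded only to two narrow tiles, with residues $2x$ and $2x+2$. They lie in a correct row by Lemma \ref{narrow}. If one of them faces up, its only other possible bond is to its right-hand neighbour. These neighbours have residues $2x+1$ and $2x+3$, and are active at neither seam, so they lead no further. A tile in position $x$ of our slab therefore lies in a finite component of the bond graph. This contradicts \textbf{R2}, so $s=0$.

It remains to bound the number of rows. Consider the correct narrow row above the slab. By (D3), its lane $2z+3$ is closed at both ends and so is empty. Hence its tile with residue $2z+2$ lies in lane $2z+2$, and its tile with residue $2z+3$ lies in lane $2z+4$. Both lanes are closed at the top, so both are bonded to our slab at their bottom ends. These ends are copies of $I(z+1,j)$ and $I(z+2,j)$, and each touches only one wide tile below it. It follows that the tiles in positions $z+1$ and $z+2$ of the top row of our slab both face up.

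If the slab has at least two rows, take the tile in position $z+2$ of its bottom row. It lies in a lane $y\in\{z+1,z+2\}$, which is closed at the bottom by (D3). Its path to the top end passes through a tile facing down in position $y$ of the top row. We have just seen that there is no such tile.
\end{proof}

\begin{prop}\label{rigid}
Up to direct isometry, $T$ is a decoration of $\MM$.
\end{prop}

\begin{proof}
By Lemmas \ref{narrow} and \ref{wide}, the rows alternate, and after a half-turn all seams are upright. Translate one seam of type $A$, with its two rows, onto $A_0$. The two seams of each row give it the same residues, so by induction every further row is carried onto the corresponding row of $\MM$.
\end{proof}

\section{Proofs of Theorems \ref{simulation} and \ref{complexity}}\label{proofs}

We have fixed the positions of the tiles, but a tile may still face the opposite way from the one prescribed by the design. The next argument shows that nothing is gained by this.

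\begin{proof}[Proof of Theorem \ref{simulation}]
Every step of Sections \ref{networks} and \ref{monotile} is effective, and (i) is Proposition \ref{rigid}.

Let $T$ be a decoration of $\MM$ satisfying \textbf{R2}, and let $\sigma$ be the setting shown by its switch tiles. Call any other tile \emph{reversed} if it faces against the design. A reversed tile has no bond across a seam and at most one within its row, so it is a leaf of the bond graph. Deleting all reversed tiles leaves a connected subgraph $G'$ of $G(\sigma)$.

The two wide tiles to the right of a post cannot both be reversed, since the first would then have no bond at all. So $G'$ meets each of the sets in Lemma \ref{design}, and it contains every switch tile. Hence $\NN(\sigma)$ is connected. By Proposition \ref{network}, $\sigma=\sigma_\omega$ for a connected $W$-tiling $\omega$, and $\omega$ can be read from the switch tiles one fundamental domain at a time.

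Conversely, let $\omega$ be a connected $W$-tiling. Decorating $\MM$ according to the design and $\sigma_\omega$ gives a tiling with bond graph $G(\sigma_\omega)$, which is connected. This proves (ii).

If the wire graph of $\omega$ is a tree, then so are $\NN(\sigma_\omega)$, $G(\sigma_\omega)$ and $G'$, and so is the bond graph of $T$. Bonded tiles have exactly one point of their trees in common, and (iii) follows.
\end{proof}

We use two published results for Theorem \ref{complexity}. Harel \cite{Har} proved that the following problem is $\Sigma^1_1$-complete: given a finite set of Wang tiles and one of its tiles $t$, is there a tiling of $\Z^2$ in which $t$ occurs infinitely often? Kleene proved that if $R(n,X)$ is $\Pi^1_1$, then so is the statement that $R(n,X)$ holds for some hyperarithmetical $X$; see \cite[Chapter III]{Sac}.

\begin{proof}[Proof of Theorem \ref{complexity}]
A pair of contact points determines the position of a bonded tile from that of its neighbour. So once a seed tile is fixed, every tile of a tiling satisfying \textbf{R2} is named by a finite sequence of such pairs. The resulting tiles have computable algebraic coordinates, so equality, overlap, bonding and containment of a rational point are all decidable. A set of names describes a tiling satisfying \textbf{R2} exactly when distinct tiles do not overlap, every rational point is covered, and any two tiles are joined by a finite path of bonds. This condition is arithmetical, so the problem is in $\Sigma^1_1$.

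For hardness, take an instance of Harel's problem. Form the union of its four rotations, with disjoint sets of colours, and call the four rotations of $t$ \emph{special}. If the instance is positive, this union has a tiling with special tiles in arbitrarily high rows. If it is negative, every tiling has only finitely many special tiles.

Define a wired set $W$ by adding one bit to each colour, and declaring the colour live when that bit is $1$. The east and west bits of a tile must be equal, so each row of a tiling is either \emph{flagged} (bit $1$) or not. The north bit is $1$ exactly when the tile is unflagged or special. The south bit is arbitrary.

Suppose that special tiles occur in arbitrarily high rows, and flag exactly the rows that contain one. Each flagged row is connected, each square leads upwards to a flagged row, and each flagged row leads upwards to the next. So we have a connected $W$-tiling.

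Conversely, suppose that a connected $W$-tiling has only finitely many special tiles. Each flagged row contains one, or else it is not joined to the row above. So only finitely many rows are flagged. Choose a column with no special tile. Its part above all flagged rows is a component of the wire graph, which is a contradiction.

Thus the instance is positive if and only if $W$ has a connected tiling. By Theorem \ref{simulation}, this happens if and only if $P$ has a tiling satisfying \textbf{R2}.

Finally, suppose that every dendritic parallelogram with rational data that admits such a tiling admits a hyperarithmetical one. By Kleene's theorem, our $\Sigma^1_1$-complete problem would then be $\Pi^1_1$, which is impossible.
\end{proof}

\section{The continuous hull and the proof of Theorem \ref{main}}\label{hull}

A limit of tilings satisfying \textbf{R2} need not satisfy \textbf{R2}. It does, however, still carry a Wang tiling.

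\begin{prop}\label{limits}
Up to direct isometry, every tiling $T$ in the continuous hull of $P$ is a decoration of $\MM$ whose switch tiles show $\sigma_\omega$ for some $W$-tiling $\omega$. Every symmetry of $T$ is an element of $\Lambda$ that is a period of $\omega$.
\end{prop}

\begin{proof}
The decorations of $\MM$ that show some $\sigma_\omega$ form a compact $\Lambda$-invariant set, since they are defined by local conditions. The lattice $\Lambda$ is cocompact in the group of direct isometries, so the direct isometries of these decorations also form a compact set. By Theorem \ref{simulation}, this set contains every tiling satisfying \textbf{R2}, and hence it contains the hull. A symmetry of $T$ preserves $\MM$, so it lies in $\Lambda$. It also preserves $\sigma_\omega$, and therefore $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a set of Wang tiles that tiles the plane, but never with a nonzero period \cite{Ber,Rob}. Add one bit to each colour, live when it equals $1$, and allow the tiles in which exactly one of the north and east sides is live. Call the resulting wired set $W$.

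No wire graph has a cycle, since a square $(x,y)$ on a cycle with $x+y$ minimal would have both these sides live. On the other hand, a connected $W$-tiling exists. Start from any tiling by the original set, and make the east side of $(x,y)$ live when $x\le y$ and the north side live otherwise. Every square then leads to one staircase along the diagonal.

By Theorem \ref{simulation}, the corresponding parallelogram admits tilings satisfying \textbf{R2}, and in each of them the union of the trees is a tree. No $W$-tiling has a nonzero period, so Proposition \ref{limits} shows that every tiling in the hull has trivial symmetry group.
\end{proof}

We end with the scope of these results. The tile has very many contact points, and we have made no attempt to keep it small. Reflections are excluded by hypothesis, as in \cite{MW}. We have removed \textbf{R1} but not \textbf{R2}, which a convex tile cannot do without. Whether the tiling problem is undecidable for a single connected polyomino with no rules at all, as asked in \cite{DL}, is not settled here.

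\end{document}
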